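\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\pol}{\mathcal{M}_{\br}}
\newcommand{\Psit}{\widetilde{\Psi}}
\newcommand{\omegat}{\widetilde{\omega}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Int}{\operatorname{Int}}

\title[Toric degenerations without stages]
      {Toric degenerations of integrable systems\\
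       on Grassmannians without stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nohara and Ueda attached a completely integrable system on $\Gr(2,n)$ to
each triangulation of an $n$-gon, and proved that it admits a toric
degeneration. We give a short proof of both results. The Hamiltonians are
written in terms of singular values of blocks of the Pl\"ucker matrix, and
a computation with $2\times2$ matrices shows that the same formula works on
every fiber of the one-parameter family of Speyer and Sturmfels.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge3$ and positive numbers $\br=(r_1,\dots,r_n)$, each smaller than
the sum of the others, and put $R=r_1+\dots+r_n$. The \emph{polygon space}
$\pol$ parametrizes closed polygons in $\bR^3$ with side lengths $\br$, up
to orientation-preserving isometries. It is a symplectic reduction of the
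Grassmannian $\Gr(2,n)$ by the diagonal torus of $U(n)$ \cite{HK97}.

A \emph{completely integrable system} on a symplectic space of dimension
$2N$ will mean a continuous map to $\bR^N$ whose components are smooth,
Poisson commuting and functionally independent on an open dense subset.
Let $\Gamma$ be a triangulation of a convex planar $n$-gon. The lengths of
the $n-3$ diagonals selected by $\Gamma$ form such a system on $\pol$, the
\emph{bending system} of Kapovich--Millson \cite{KM96} and Klyachko
\cite{Kly94}. Nohara and Ueda \cite{NU14} lifted it to a map
\[
 \Psi_\Gamma:\Gr(2,n)\to\bR^N,\qquad N=2n-4,
\]
which is recalled in Section~\ref{sc:polygon}. Their two main theorems are
as follows.

\begin{thm}[{\cite[Theorem 1.1]{NU14}}]\label{th:system}
For every $\Gamma$, the map $\Psi_\Gamma$ is a completely integrable
system. The functions that it induces on $\pol$ are those of the bending
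system, up to sign and additive constants.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{NU14}}]\label{th:degeneration}
For every $\Gamma$, the system $\Psi_\Gamma$ admits a toric degeneration in
the sense of Definition~$\ref{df:degeneration}$.
\end{thm}

The proof in \cite{NU14} rests on actions of unitary subgroups of $U(n)$,
one for each diagonal. These groups do not in general act on the fibers of
a toric degeneration. Following \cite{KoM05,NNU10}, the Grassmannian is
therefore degenerated in $n-3$ stages. The intermediate varieties are
identified with GIT quotients of products of cones over smaller
Grassmannians, a new system is defined at each stage, and consecutive
systems are matched by induction.

We prove both theorems at once, with one family and one formula. Regard
Pl\"ucker coordinates as a skew-symmetric matrix $Z$. A side or diagonal
$a$ of $\Gamma$ splits $\{1,\dots,n\}$ in two, and so determines an
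off-diagonal block $Z_a$ of $Z$. On every fiber $X_t$ of the one-parameter
degeneration of Speyer and Sturmfels \cite{SS04}, this block has rank at
most two. Let $\sigma_1\ge\sigma_2\ge0$ be its two largest singular values,
and set
\begin{equation}\label{eq:formula}
 \ell_a=\frac R2\cdot\frac{\sigma_1^2-\sigma_2^2}{\sum_{i<j}|Z_{ij}|^2}.
\end{equation}
On $X_1=\Gr(2,n)$ this is the length of the edge $a$ of the polygon. On
$X_0$ the block has rank at most one, and $\ell_a$ is a component of the
toric moment map. The main point, Proposition~\ref{pr:key}, is that the
Hamiltonian vector field of $\ell_a^2$ on the \emph{ambient projective
space} is tangent to $X_t$. Hence $\ell_a$ is constant along the
gradient-Hamiltonian flow, and the theorems follow. Apart from textbook
facts, the only input for the degeneration is the algebraic description of
$X_0$ in \cite{SS04}, which is an input in \cite{NU14} as well.

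Harada and Kaveh \cite{HaK15} construct an integrable system from a general
toric degeneration by pulling back the moment map along this flow. Their
theorem does not say which functions arise; for the present family our
proof shows that they are the components of $\Psi_\Gamma$. Howard, Manon
and Millson \cite{HoMM11} describe $X_0$ and its torus action in terms of
polygons. Hilgert, Manon and Martens \cite{HiMM17} compute the flow for
horospherical degenerations by means of the Vinberg monoid, and recover
Gelfand--Cetlin and polygon systems by iterated symplectic contraction.

Several ideas below are borrowed. The flow is due to Ruan \cite{Rua01}.
That it conserves Hamiltonians of fiberwise symmetries is used in
\cite[Section~7]{NNU10}, and our commutativity argument is a variant of the
one for collective Hamiltonians in \cite{GS83}. The conservation of
$\sigma_1^2-\sigma_2^2$ under the gradient flow of the determinant of a
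$2\times2$ matrix is the $SL(2)$ case of the analysis in \cite{HiMM17}. The
blocks $Z_a$ are analogous to the edge flattenings of phylogenetics
\cite{AR08}. What is new, to our knowledge, is the extension
\eqref{eq:formula} to the whole family and Proposition~\ref{pr:key}.

Section~\ref{sc:polygon} recalls the definition of $\Psi_\Gamma$. In
Section~\ref{sc:family} we extend it to the family, and in
Section~\ref{sc:bending} we compute the Hamiltonian vector fields. Theorems
\ref{th:system} and \ref{th:degeneration} are proved in
Section~\ref{sc:proof}. Section~\ref{sc:potential}, which is not needed for
these theorems, recovers the potential function found in \cite{NU14}.

\section{Polygon spaces and Grassmannians}\label{sc:polygon}

Label the sides of the planar $n$-gon by $e_1,\dots,e_n$ in cyclic order.
An \emph{edge} of $\Gamma$ is a side or one of the $n-3$ diagonals. An edge
$a$ divides $\{1,\dots,n\}$ into two cyclic intervals. We fix one of them
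and call it $I_a$, taking $I_{e_i}=\{i\}$. Let $\gamma(i,j)$ be the set of
edges met by the path from $e_i$ to $e_j$ in the dual tree, including $e_i$
and $e_j$. Thus $a\in\gamma(i,j)$ if and only if $I_a$ contains exactly one
of $i$ and $j$.

We use the K\"ahler quotient
\[
 \Gr(2,n)=\{M\in\bC^{n\times2}\mid M^*M=2R\cdot1_2\}/U(2).
\]
Write $M_i$ for the $i$-th row of $M$, and $M_I$ for the submatrix with
rows in $I$. Put $\psi_{e_i}=\frac12|M_i|^2$, and for a diagonal $d$ let
$\psi_d$ be the smaller eigenvalue of $\frac12M_{I_d}^*M_{I_d}$ (that is,
the second largest eigenvalue of $\frac12M_{I_d}M_{I_d}^*$). The map of
\cite{NU14} is
\[
 \Psi_\Gamma=\bigl((\psi_d)_d,\ \psi_{e_1},\dots,\psi_{e_{n-1}}\bigr).
\]

Identify $\bR^3$ with the traceless Hermitian $2\times2$ matrices, so that
$x$ has eigenvalues $\pm|x|$. Let $x_i\in\bR^3$ be the traceless part of
$\frac12M_i^*M_i$. Then $\frac12M_i^*M_i=|x_i|+x_i$, where scalars stand
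for multiples of $1_2$, and hence
\begin{equation}\label{eq:gram}
 \tfrac12M_{I_a}^*M_{I_a}=s_a+x_a,\qquad
 s_a=\sum_{i\in I_a}|x_i|,\quad x_a=\sum_{i\in I_a}x_i .
\end{equation}
The equation $M^*M=2R$ says exactly that $(x_1,\dots,x_n)$ is a closed
polygon of perimeter $R$, and every such polygon arises from some $M$. This
is the correspondence of Hausmann and Knutson \cite{HK97}, which identifies
$\pol$ with the reduction at $(\psi_{e_i})_i=2\br$. By \eqref{eq:gram},
\begin{equation}\label{eq:psi}
 \psi_{e_i}=2|x_i|,\qquad \psi_d=s_d-|x_d|.
\end{equation}
So $\psi_d$ induces $\sum_{i\in I_d}r_i-|x_d|$ on $\pol$, which is the
second assertion of Theorem~\ref{th:system}.

Let $u_d$ and $u_{e_1},\dots,u_{e_{n-1}}$ be the coordinates of $\bR^N$. As
in \cite{NU14}, define affine functions $u(a)$ on $\bR^N$ by
\[
 u(e_i)=\tfrac12u_{e_i}\quad(i<n),\qquad \sum_{i=1}^nu(e_i)=R,\qquad
 u(d)=\sum_{i\in I_d}u(e_i)-u_d .
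\]
They identify $\bR^N$ with the space of all real functions on the set of
edges whose values on the sides add up to $R$. Equation \eqref{eq:psi}
becomes $u(a)\circ\Psi_\Gamma=|x_a|$. Let $\Delta_\Gamma\subset\bR^N$ be
the polytope on which $u(a),u(b),u(c)$ satisfy the triangle inequalities
for each triangle $abc$ of $\Gamma$. Its interior, where all these
inequalities are strict, contains the point with $u(a)=R/n$ for all $a$. A
polygon with prescribed edge lengths can be assembled one triangle at a
time precisely when the triangle inequalities hold, so
\begin{equation}\label{eq:image}
 \Psi_\Gamma(\Gr(2,n))=\Delta_\Gamma .
\end{equation}

\section{Degenerations of Grassmannians}\label{sc:family}

Let $V$ be the space of skew-symmetric complex $n\times n$ matrices, with
norm $\|Z\|^2=\sum_{i<j}|Z_{ij}|^2$. Let $\omega$ be the multiple of the
Fubini--Study form on $\bP(V)$ for which the circle action with weights
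$c_{ij}$ has Hamiltonian $R\sum_{i<j}c_{ij}|Z_{ij}|^2/\|Z\|^2$. The
Pl\"ucker map
\[
 M\mapsto Z=MJM^T,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
is a K\"ahler embedding of $\Gr(2,n)$ in $(\bP(V),\omega)$.

Put $w_{ij}=\#\gamma(i,j)$. For $t\in\bC^*$, let $X_t\subset\bP(V)$ consist
of the points with coordinates
\begin{equation}\label{eq:Xt}
 Z_{ij}=t^{w_{ij}}M_iJM_j^T,\qquad
 M\in\bC^{n\times2}\text{ of rank two}.
\end{equation}
Each $X_t$ is a projective transform of $X_1=\Gr(2,n)$. Let
$\frakX\subset\bP(V)\times\bC$ be the closure of
$\bigcup_{t\ne0}X_t\times\{t\}$. The projection $f:\frakX\to\bC$ is proper,
and it is flat because $\frakX$ is a variety dominating a smooth curve. Its
fiber $X_0$ is defined by an initial ideal of the Pl\"ucker ideal.

\begin{thm}[{Speyer and Sturmfels
\cite[Section~4, proof of Corollary~4.4]{SS04}}]\label{th:SS}
The fiber $X_0$ is reduced, and is the closure of the set of points
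\begin{equation}\label{eq:X0}
 Z_{ij}=\prod_{a\in\gamma(i,j)}y_a\quad(i<j),\qquad y_a\in\bC^*.
\end{equation}
\end{thm}

For an edge $a$, put $Z_a=(Z_{ij})_{i\in I_a,\,j\notin I_a}$ and
\[
 h_a(Z)=2\tr\bigl((Z_aZ_a^*)^2\bigr)-\bigl(\tr Z_aZ_a^*\bigr)^2,\qquad
 H_a=h_a/\|Z\|^4 .
\]
Then $H_a$ is a real-analytic function on $\bP(V)$. It depends only on
$\|Z\|$ and the singular values of $Z_a$, so it is unchanged if $I_a$ is
replaced by its complement.

If $i\in I_a$ and $j\notin I_a$, the path from $e_i$ to $e_j$ passes
through $a$. Cutting it there gives $w_{ij}=p_i+q_j$, with $p_i$
independent of $j$ and $q_j$ independent of $i$. At the point \eqref{eq:Xt}
we therefore have
\begin{equation}\label{eq:factor}
 Z_a=AC,
\end{equation}
where $A$ has rows $t^{p_i}M_i$ $(i\in I_a)$ and $C$ has columns
$t^{q_j}JM_j^T$ $(j\notin I_a)$. For the $2\times2$ matrix $L=CC^*A^*A$,
this gives
\begin{equation}\label{eq:L}
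 Z_aZ_a^*Z_a=ALC,\qquad
 \tr\bigl((Z_aZ_a^*)^k\bigr)=\tr(L^k)\quad(k\ge1).
\end{equation}
By \eqref{eq:factor} and continuity, $Z_a$ has rank at most two on all of
$\frakX$, so that $h_a=(\sigma_1^2-\sigma_2^2)^2$ there. Thus
\[
 \ell_a=\tfrac R2\sqrt{H_a}
\]
is the continuous function \eqref{eq:formula} on $\frakX$. The block
$Z_{e_i}$ is a single row, whence $\sum_i\ell_{e_i}=R$. We may therefore
define a continuous map
\[
 \Psit:\frakX\to\bR^N,\qquad u(a)\circ\Psit=\ell_a .
\]
Write $\Psi_t$ for its restriction to $X_t$.

\begin{lem}\label{lm:one}
One has $\Psi_1=\Psi_\Gamma$.
\end{lem}

\begin{proof}
Take $t=1$ and $M^*M=2R$, so that $\|Z\|^2=\det M^*M=4R^2$. Let $B$ consist
of the rows of $M$ outside $I_a$. By \eqref{eq:gram}, $A^*A=2(s_a+x_a)$ and
$B^*B=2(R-s_a-x_a)$. Since $C=JB^T$,
\[
 CC^*=J(B^*B)^TJ^T=\adj(B^*B)=2(R-s_a+x_a).
\]
The eigenvalues of $L$ are thus $4(R-s_a\pm|x_a|)(s_a\pm|x_a|)$. Their
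difference is $8R|x_a|$, and it equals $\sqrt{h_a}$ by \eqref{eq:L}. Hence
$\ell_a=|x_a|$.
\end{proof}

Define $m_{ij}\in\{0,1\}^N$ as follows. Its $d$-component is $1$ if and
only if $i,j\in I_d$, and its $e_k$-component is $1$ if and only if
$k\in\{i,j\}$.

\begin{lem}\label{lm:zero}
The torus $(\bC^*)^N$, acting on $Z_{ij}$ with weight $m_{ij}$, acts
effectively on $X_0$ with a dense orbit. The moment map of its compact part
is $\Psi_0$.
\end{lem}

\begin{proof}
At the point \eqref{eq:X0}, each entry of $Z_a$ is a product of a function
of $i$ and a function of $j$. This includes the sign coming from
skew-symmetry, because $I_a$ or its complement is an interval of integers.
Hence $\sigma_2=0$ on $X_0$, and
\[
 \ell_a=\frac R2\sum_{i<j,\ a\in\gamma(i,j)}\frac{|Z_{ij}|^2}{\|Z\|^2}.
\]
The point $Rm_{ij}$ has $u(a)=R/2$ for $a\in\gamma(i,j)$ and $u(a)=0$
otherwise. It follows that $\Psi_0=R\sum_{i<j}m_{ij}|Z_{ij}|^2/\|Z\|^2$,
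which is the moment map. It also follows that the weights $m_{ij}$ and the
exponent vectors in \eqref{eq:X0} correspond under an injective affine map.
The two tori thus have the same image in $PGL(V)$, and \eqref{eq:X0} is an
orbit of $(\bC^*)^N$.

For effectiveness we check that the differences of the $m_{ij}$ generate
$\bZ^N$. Given a diagonal $d$, the two triangles containing it have four
other edges. Choose a side of the polygon at or beyond each of them, with
indices $i,j\in I_d$ and $k,l\notin I_d$. No other edge divides these four
indices into two pairs, so $m_{ij}+m_{kl}-m_{ik}-m_{jl}$ is the $d$-th unit
vector. Modulo these vectors, $m_{kj}-m_{nj}$ is the $e_k$-th unit vector
whenever $k<n$ and $j\ne k,n$.
\end{proof}

\section{Bending Hamiltonians on the family}\label{sc:bending}

Let $\xi_a$ be the Hamiltonian vector field of $H_a$ on $(\bP(V),\omega)$.

\begin{prop}\label{pr:key}
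The vector field $\xi_a$ is tangent to $X_t$ for every $t\ne0$. Moreover,
$\{H_a,H_b\}=0$ on $\bP(V)$ for all edges $a,b$ of $\Gamma$.
\end{prop}

\begin{proof}
The space $\bP(V)$ is the symplectic reduction of $V$ along the unit
sphere, where $H_a=h_a$. Up to a constant factor, $\xi_a$ is therefore the
projection of the vector field $\sqrt{-1}\,\partial h_a/\partial\overline Z$
on that sphere. After dividing by $2$, this vector field reads
\begin{equation}\label{eq:field}
 \dot Z_a=\sqrt{-1}\,SZ_a,\qquad S=2Z_aZ_a^*-\tr(Z_aZ_a^*),
\end{equation}
and $\dot Z_{ij}=0$ when $i,j$ are both in $I_a$ or both outside it.

At the point \eqref{eq:Xt}, equation \eqref{eq:L} turns \eqref{eq:field}
into
\[
 \dot Z_a=AKC,\qquad K=\sqrt{-1}\,(2L-\tr L).
\]
The matrix $K$ is $2\times2$, so it is traceless and $\det e^{sK}=1$.
Replace $M_i$ by $M_ie^{sK}$ for $i\in I_a$ in \eqref{eq:Xt}, and keep the
other rows. This defines a curve in the cone over $X_t$. Along it, the
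entries with both indices in $I_a$ or both outside $I_a$ are constant,
while $Z_a$ becomes $Ae^{sK}C$. Its velocity at $s=0$ is $\dot Z$, which
proves the first claim.

Let $b\ne a$. Since the two edges do not cross, we may pass to complements
and assume $I_a\cap I_b=\emptyset$. Consider the block
$-Z_b^T=(Z_{ij})_{i\notin I_b,\,j\in I_b}$. Its rows with $i\in I_a$ form a
set of columns of $Z_a$, and its other rows have zero derivative. So
\eqref{eq:field} acts on this block as left multiplication by the
skew-Hermitian matrix $\sqrt{-1}\,(S\oplus0)$. Since $h_b$ is invariant
under unitary transformations of the block, $\xi_aH_b=0$.
\end{proof}

\begin{expl}
Let $n=4$ and $I_d=\{1,2\}$. Then $X_t$ is the quadric
$\det Z_d=t^2Z_{12}Z_{34}$. The vector field \eqref{eq:field} for $a=d$
fixes $Z_{12}$ and $Z_{34}$, and it preserves $\det Z_d$ because $\tr S=0$.
\end{expl}

\section{Toric degeneration of the integrable system}\label{sc:proof}

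\begin{df}[{\cite[Definition 1.1]{NNU10}, \cite[Definition 6.1]{NU14}}]
\label{df:degeneration}
Let $\Psi$ be a completely integrable system on a projective K\"ahler
manifold $X$ of complex dimension $N$. Take a flat family $\frakX$ over a
complex manifold, a K\"ahler form on the smooth locus of $\frakX$, and a
piecewise smooth path in the base, with fibers $X_t$ for $t\in[0,1]$. Over
this path, take a continuous map $\Psit$ to $\bR^N$, and a flow $\phi_s$
which covers the path and is defined off the singular loci of the fibers.
These data are a \emph{toric degeneration} of $\Psi$ if:
\begin{enumerate}
\item each $\Psi_t=\Psit|_{X_t}$ is a completely integrable system, and its
image is a convex polytope independent of $t$;
\item $(X_1,\Psi_1)$ is isomorphic to $(X,\Psi)$ by a K\"ahler isomorphism;
\item $X_0$ is a toric variety with invariant K\"ahler form and moment map
$\Psi_0$;
\item there are open dense subsets $X_t^\circ\subset X_t$ such that
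$\phi_s$ maps $X_t^\circ$ symplectomorphically onto $X_{t-s}^\circ$, with
$\Psi_{t-s}\circ\phi_s=\Psi_t$, for $0\le s\le t\le1$.
\end{enumerate}
\end{df}

We take the family and the map $\Psit$ of Section~\ref{sc:family}, the
segment $[0,1]\subset\bC$, and the restriction to $\frakX$ of
\[
 \omegat=\omega+\tfrac{\sqrt{-1}}2\,dt\wedge d\bar t .
\]
Let $\frakX'$ be the union of the smooth loci of the fibers. By flatness,
$\frakX'$ is an open smooth subset of $\frakX$ on which $f$ is a
submersion. Every vector field on $\bC$ has a unique lift to $\frakX'$ that
is $\omegat$-orthogonal to the fibers. We call it the \emph{horizontal
lift}. Let $\phi_s$ be the local flow of the horizontal lift of
$-\partial/\partial(\operatorname{Re}t)$. This is the gradient-Hamiltonian
flow of \cite{Rua01}.

\begin{lem}\label{lm:transport}
Wherever it is defined, the flow of a horizontal lift $v$ preserves $\Psit$
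and the symplectic forms of the fibers.
\end{lem}

\begin{proof}
The flow maps fibers to fibers. The form $\iota_v\omegat$ restricts to zero
on each fiber, and hence so does $\mathcal L_v\omegat=d\iota_v\omegat$.
This gives the second claim.

On $\bP(V)\times\bC$, the Hamiltonian vector field of $H_a$ is $(\xi_a,0)$.
It is tangent to the fibers over $\bC^*$ by Proposition~\ref{pr:key}, so
\[
 dH_a(v)=\pm\,\omegat\bigl((\xi_a,0),v\bigr)=0
\]
over $\bC^*$, and on all of $\frakX'$ by continuity. Thus every $\ell_a$ is
constant along the flow.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{th:system}$ and
$\ref{th:degeneration}$]
Conditions (2) and (3) are Lemmas \ref{lm:one} and \ref{lm:zero}. We verify
(1) and (4). The case $t=1$ of (1) is what remains of
Theorem~\ref{th:system}.

\emph{The image.} Over $\bC^*$ the map $f$ is a proper submersion, so
horizontal flows carry $X_1$ onto any $X_t$ with $t\ne0$. By
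Lemma~\ref{lm:transport} and \eqref{eq:image}, the map $(f,\Psit)$ sends
$f^{-1}(\bC^*)$ onto $\bC^*\times\Delta_\Gamma$. Being continuous and
proper, it sends the closure $\frakX$ onto $\bC\times\Delta_\Gamma$. Hence
$\Psi_t(X_t)=\Delta_\Gamma$ for all $t$, including $t=0$.

\emph{The flow.} Put $X_t^\circ=\Psi_t^{-1}(\Int\Delta_\Gamma)$. As for any
toric moment map, $X_0^\circ$ is the dense orbit and $\Psi_0$ is a
submersion on it \cite[Section~4.2]{Ful93}. For $u\in\Int\Delta_\Gamma$,
the compact set $\Psit^{-1}(u)\cap f^{-1}([0,1])$ therefore lies in
$\frakX'$. By Lemma~\ref{lm:transport}, a trajectory of $\phi$ through this
set stays in it while $f\in[0,1]$, so it extends over all of $[0,1]$ in
both directions. Thus $\phi_s:X_t^\circ\to X_{t-s}^\circ$ is a
symplectomorphism with $\Psi_{t-s}\circ\phi_s=\Psi_t$.

\emph{Density.} The orbit $X_0^\circ$ is dense in $X_0$. For $t\ne0$,
Heron's formula shows that $X_t\setminus X_t^\circ$ is the zero set of the
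real-analytic function
\[
 \prod_{\text{triangles }abc}
 \bigl(2H_aH_b+2H_bH_c+2H_cH_a-H_a^2-H_b^2-H_c^2\bigr).
\]
Since $X_t$ is connected and $X_t^\circ$ is nonempty, $X_t^\circ$ is dense.

\emph{Integrability.} On $X_t^\circ$ all $\ell_a$ are positive, so $\Psi_t$
is smooth there. It is a submersion because $\Psi_t=\Psi_0\circ\phi_t$. For
$t\ne0$, the field $\xi_a$ is tangent to $X_t$, and is therefore the
Hamiltonian vector field of $H_a|_{X_t}$. So the components of $\Psi_t$
commute by Proposition~\ref{pr:key}. For $t=0$ they commute because they
generate a torus action.
\end{proof}

\begin{rem}
The family, the K\"ahler form, the map $\Psit$ and the flow are invariant
under the diagonal torus of $U(n)$, whose moment map is $(2\ell_{e_i})_i$.
This invariance is what is used in \cite[Corollary~1.3]{NU14} to pass to
the bending system on $\pol$.
\end{rem}

\section{Potential functions}\label{sc:potential}

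The computation of the potential function needs one more property of $X_0$,
which is Theorem~1.5 of \cite{NU14}. We include a direct proof. For the
corner $\kappa$ between the edges $a$ and $b$ of a triangle $abc$, put
$u_\kappa=u(a)+u(b)-u(c)$.

\begin{prop}\label{pr:Fano}
The $3(n-2)$ functions $u_\kappa$ define distinct facets of
$\Delta_\Gamma$, and their linear parts are primitive integral vectors. The
variety $X_0$ is Gorenstein Fano and has a small resolution.
\end{prop}

\begin{proof}
We may take $R=1$. Then $u_\kappa(m_{ij})$ is $1$ if $a,b\in\gamma(i,j)$
and $0$ otherwise. Both values occur and the $m_{ij}$ affinely generate
$\bZ^N$, so $u_\kappa$ is integral with primitive linear part. Give $a,b,c$
lengths in the ratio $1:1:2$ and make all other triangles equilateral. Then
$u_\kappa$ is the only corner function that vanishes, so it defines a
facet.

On the cone over $\Delta_\Gamma$ we homogenize the $u(a)$ and $u_\kappa$. A
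lattice point of $k\Delta_\Gamma$ then assigns nonnegative integers to the
corners. In a triangle containing $a$, the two corners at the ends of $a$
add up to $2u(a)$. If $k>0$, a positive corner can therefore be extended
through positive corners to a path $\gamma(i,j)$, and subtracting $m_{ij}$
leaves a lattice point of $(k-1)\Delta_\Gamma$. So the $m_{ij}$ generate
the semigroup of the cone, and $X_0$ is the normal toric variety of
$\Delta_\Gamma$. As observed in \cite{NU14}, the point with all $u(a)=1$ is
a lattice point of $n\Delta_\Gamma$ at which every $u_\kappa$ equals $1$.
Hence $n\Delta_\Gamma$ is a translate of a reflexive polytope, and $X_0$ is
Gorenstein Fano \cite{Bat94}.

Root the dual tree at $e_n$, and let $\rho$ be the triangle containing
$e_n$. In a triangle $\tau$, let $\alpha_\tau,\beta_\tau$ be the corner
functions at the ends of the edge facing the root, and let $\zeta_\tau$ be
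the third. These functions identify $\bR^N$ with the solution set of
\begin{equation}\label{eq:tower}
 \alpha_\rho+\beta_\rho+\sum_\tau\zeta_\tau=1,\qquad
 \alpha_\tau+\beta_\tau=\zeta_{\tau'}+\eta_\tau\quad(\tau\ne\rho).
\end{equation}
Here $\tau'$ is the parent of $\tau$, and
$\eta_\tau\in\{\alpha_{\tau'},\beta_{\tau'}\}$ is the other corner of
$\tau'$ on their common edge. The first equation is the telescoping
identity $\sum_\tau\zeta_\tau=\sum_{i<n}u(e_i)-u(e_n)$. In the same way,
each coordinate $u_d$ is a sum of corner functions, as is each $u_{e_i}$.
So $\bZ^N$ corresponds to the integer solutions, and the $\alpha_\tau$ and
$\zeta_\tau$ form an integral coordinate system.

Add $\varepsilon>0$ to the right-hand sides of the second group of
equations in \eqref{eq:tower}, and let $\Delta^\varepsilon$ be the polytope
of nonnegative solutions. The first equation defines a standard
$(n-1)$-simplex. Moving away from the root, each further equation adjoins a
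coordinate $\alpha_\tau$ ranging over the interval
$[0,\zeta_{\tau'}+\eta_\tau+\varepsilon]$, whose length is positive. The
normal fan of $\Delta^\varepsilon$ is thus independent of $\varepsilon$,
and is the fan of an iterated $\bP^1$-bundle $Y$ over $\bP^{n-1}$. As
$\varepsilon\to0$, each vertex of $\Delta^\varepsilon$ tends to a point of
$\Delta_\Gamma$ at which the same $N$ corner functions vanish. Hence this
fan refines the normal fan of $\Delta_\Gamma$. The two fans have the same
$3(n-2)$ rays, so $Y\to X_0$ is a small resolution.
\end{proof}

As in \cite{NU14}, the Floer theory is quoted from Nishinou, Nohara and
Ueda \cite{NNU10,NNU12}. Suppose that a Fano manifold degenerates, through
smooth fibers, to a toric Fano variety with a small resolution. Let $L(u)$
be the Lagrangian torus obtained by symplectic parallel transport from the
moment fiber over an interior point $u$ of the polytope. Let the facets be
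defined by $\langle v_i,u\rangle-c_i\ge0$ with $v_i$ primitive, and let
$\Lambda_0$ be the Novikov ring, with parameter $T$. Their theorem states
that every $x\in H^1(L(u);\Lambda_0)$ is a weak bounding cochain, and that
the potential function is
$\sum_ie^{\langle v_i,x\rangle}T^{\langle v_i,u\rangle-c_i}$.

In our case $L(u)=\Psi_\Gamma^{-1}(u)$ by Section~\ref{sc:proof}. Write
$v(a)$ for the linear part of $u(a)$, and put
$y(a)=e^{\langle v(a),x\rangle}T^{u(a)}$. Proposition~\ref{pr:Fano} then
gives the following.

\begin{cor}[{\cite[Theorem 1.6]{NU14}}]
For $u\in\Int\Delta_\Gamma$, the potential function of
$\Psi_\Gamma^{-1}(u)$ is
\[
 \sum_{\text{triangles }abc}
 \left(\frac{y(a)y(b)}{y(c)}+\frac{y(b)y(c)}{y(a)}
      +\frac{y(c)y(a)}{y(b)}\right).
\]
\end{cor}

\end{document}
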